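\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\flo}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cycles of consecutive even lengths\\ in random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any graph of large average degree $d$ and girth $g$, and keep each edge independently with probability $(1+\eps)/d$.
We prove that with high probability the resulting graph contains cycles of $(cd)^{\flo{(g-1)/2}}$ consecutive even lengths, where $c>0$ depends only on $\eps$.
In particular, it contains cycles of all even lengths modulo $k$ for every $k\le cd$.
Thus the theorems of Bollob\'as, of Verstra\"ete, and of Sudakov and Verstra\"ete on cycle lengths survive percolation down to the phase transition.
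This strengthens results of Krivelevich and Samotij and of Hou and Yin, which give one long cycle.
The edge probability is asymptotically best possible.
\end{abstract}

\section{Introduction}

A graph of large average degree has cycles of many different lengths.
Bollob\'as \cite{B77} proved that, for odd $k$, a sufficiently large average degree forces cycles of all lengths modulo $k$.
Verstra\"ete \cite{V00} showed that average degree $d$ forces cycles of $\Omega(d)$ consecutive even lengths.
Sudakov and Verstra\"ete \cite{SV08} raised this to $\Omega(d^{\flo{(g-1)/2}})$ for graphs of fixed girth $g$, which settled a conjecture of Erd\H{o}s.
Ma \cite{Ma} obtained the analogue for odd lengths in non-bipartite 2-connected graphs.

One may ask how robust these theorems are.
Let $G_p$ be the random subgraph of $G$ that retains each edge independently with probability $p$.
For a single long cycle much is known.
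Krivelevich, Lee and Sudakov \cite{KLS} proved that if $G$ has minimum degree $d$ and $pd\to\infty$, then $G_p$ typically has a cycle of length at least $(1-o(1))d$.
Riordan \cite{R} gave a short proof, and Christoph, M\"uyesser and Wigderson \cite{CMW} recently replaced minimum degree by average degree.
For $p=(1+\eps)/d$, Krivelevich and Samotij \cite{KS} found a cycle of length $\Omega(d)$ when $G$ has minimum degree $d$, and one of length $\Omega(d^{\flo{(g-1)/2}})$ when $G$ also has girth $g$.
They conjectured that average degree $d$ suffices for a cycle of length $\Omega(d)$.
This has just been proved by Hou and Yin \cite{HY}, with a failure probability exponentially small in the order of $G$.

The set of all cycle lengths of $G_p$ has been studied for particular graphs $G$, such as complete graphs \cite{AKL,L} and hypercubes \cite{cube}.
For an arbitrary $G$ and $p=(1+\eps)/d$, as far as we know, it was open even whether $G_p$ has two cycles whose lengths differ by two.
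The deterministic theorems do not apply, because for small $\eps$ the graph $G_p$ need not have a subgraph of minimum degree three.
Expansion alone does not suffice either.
Expanders have many cycle lengths \cite{FK}, but in a subdivided expander all of them may be multiples of a given integer.
We show that nevertheless the long cycle can be replaced by a long interval of even cycle lengths.

Call a graph {\it $(t,a)$-sparse} if each of its subgraphs on at most $t$ vertices has average degree at most $a$.

\begin{thm}\label{thm:main}
For every $\eps>0$ there are $c>0$ and $d_0$ with the following property.
Let $G$ be a $(t,cd)$-sparse graph with $n$ vertices and average degree at least $d\ge d_0$, and let $p\ge(1+\eps)/d$.
Then, with probability at least $1-e^{-cn}$, the graph $G_p$ contains cycles of at least $ct$ consecutive even lengths.
\end{thm}

\noindent Every graph is $(cd,cd)$-sparse, so the theorem always gives $\Omega(d)$ lengths.
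More generally, let $G$ have girth $g$ and put $r=\flo{(g-1)/2}$.
A subgraph of average degree greater than $cd$ contains one of minimum degree greater than $cd/2$, and so has more than $(cd/4)^r$ vertices when $d$ is large.
We may therefore take $t=(cd/4)^r$.
Renaming the constant, we obtain the following.

\begin{coro}\label{cor}
For every $\eps>0$ there are $c>0$ and $d_0$ with the following property.
If $G$ has $n$ vertices, average degree at least $d\ge d_0$ and girth $g$, and $p\ge(1+\eps)/d$, then with probability at least $1-e^{-cn}$ the graph $G_p$ contains cycles of at least $(cd)^{\flo{(g-1)/2}}$ consecutive even lengths.
In particular, it contains cycles of all even lengths modulo $k$ for every $k\le cd$.
\end{coro}

\noindent The factor $1+\eps$ cannot be replaced by $1-\eps$, since the expected number of cycles in $(K_{d+1})_p$ is then bounded.
The number of lengths has the correct order whenever there are graphs of average degree $d$ and girth $g$ on $O(d^{\flo{(g-1)/2}})$ vertices, for instance when $g\in\{3,4,6,8,12\}$.

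\medskip

Graphs are finite and simple.
We write $|G|$ and $e(G)$ for the numbers of vertices and edges.
A {\it chorded cycle} is a cycle together with one chord, and its length is that of the cycle.
The {\it levels} of a connected graph from a vertex $x$ are the sets $L_i$ of vertices at distance $i$ from $x$.
A path in a rooted forest is {\it vertical} if one of its ends is an ancestor of the other.
Recall that every edge of a graph joins the ends of a vertical path in any depth first search forest.

We prove Theorem \ref{thm:main} in Section 2.
Section 3 gives another consequence of the proof and some open problems.
The constants are not optimized.

\section{The proof}

The main case is the one in which the degrees of $G$ are $O(d)$.
There we find in $G_p$ a subdivision of a graph of large average degree, in which every edge becomes a path of length exactly $\ell$ or exactly $\ell+1$.
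The two kinds of edges give progressions of path lengths with differences $2\ell$ and $2\ell+2$, and 2-connectivity lets us add the two progressions.
We begin with the deterministic tools.

\begin{lem}[Verstra\"ete \cite{V00}; see also Bondy and Simonovits \cite{BS}]\label{lem:AB}
Let the vertices of a chorded cycle $C$ be partitioned into nonempty sets $A$ and $B$.
Unless every edge of $C$ joins $A$ to $B$, for each $1\le j<|C|$ there is a path of length $j$ in $C$ with one end in $A$ and the other in $B$.
\end{lem}

Part (a) of the next lemma is from \cite{V00}.
Part (b), and the way it is combined with 2-connectivity in Lemma \ref{lem:two}, come from the argument of Ma \cite{Ma}.

\begin{lem}\label{lem:level}
Let $F$ be a connected bipartite graph with levels $L_0,L_1,\dots$ from a vertex $x$.
Suppose that $F[L_i\cup L_{i+1}]$ contains a chorded cycle $C$ of length at least $2s+2$.
\begin{itemize}
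\item[(a)] $F$ contains cycles of $s$ consecutive even lengths.
\item[(b)] There are a subgraph $K\supseteq C$ of $F$, a vertex $z$ of $K$, and a path from $x$ to $z$ meeting $K$ only in $z$, with the following property.
For every vertex $w\ne z$ of $K$, there are $s$ paths from $w$ to $z$ in $K$ whose lengths form a progression with difference two.
\end{itemize}
\end{lem}

\begin{proof}
In a breadth first search tree rooted at $x$, let $T$ be the minimal subtree containing $V(C)\cap L_i$, and let $z$ be its vertex nearest to $x$.
Then $z$ has at least two children in $T$.
Put $K=T\cup C$.
The tree path from $x$ to $z$ meets $K$ only in $z$.

If $w\in V(C)\cap L_{i+1}$, walk from $w$ along the cycle for $1,3,\dots,2s-1$ steps, and then follow $T$ to $z$.

If $w\in V(T)\setminus\{z\}$, let $A$ be the set of vertices of $C$ in the subtree of $T$ rooted at $w$.
This is a nonempty proper subset of $V(C)\cap L_i$.
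By Lemma \ref{lem:AB}, for each $1\le j\le s$ there is a path of length $2j$ in $C$ from some $a\in A$ to some $b\notin A$.
By parity, $b\in L_i$.
The paths of $T$ from $w$ to $a$ and from $b$ to $z$ are disjoint and meet $C$ only in $a$ and $b$.
Their lengths do not depend on $j$.
This proves (b).
For (a), take $w$ to be a child of $z$ and add the edge $zw$ to these paths.
\end{proof}

Long chorded cycles will come from depth first search.
The idea of separating the edges of short span from those of long span is used for long cycles in \cite{KS,R}.

\begin{lem}\label{lem:cover}
Let $s$ be a positive integer and let $T$ be a rooted forest with at most $N$ vertices, where $N\ge s$.
There are at most $3N/s$ sets, each of at most $2s$ vertices of $T$, such that every vertical path of length at most $s$ lies in one of them.
\end{lem}

\begin{proof}
Join all roots to a new root.
The resulting tree has a walk with at most $2N$ terms that visits every vertex.
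Cut it into at most $3N/s$ segments of at most $s$ terms.
Each segment spans a subtree.
Add to this subtree the (at most) $s$ nearest proper ancestors of its top vertex, and discard the new root.
A vertical path of length at most $s$ lies in the set obtained from any segment that contains its lowest vertex.
\end{proof}

\begin{lem}\label{lem:chord}
If $F$ is $(2s,4)$-sparse and $e(F)>13|F|$, then $F$ contains a chorded cycle of length at least $s+2$.
\end{lem}

\begin{proof}
The assumptions imply $|F|>2s$.
Apply Lemma \ref{lem:cover} to a depth first search forest.
At most $(3|F|/s)\cdot4s=12|F|$ edges join a vertex to an ancestor at distance at most $s$ in the forest.
Hence some vertex is adjacent to two ancestors at distance more than $s$.
The edge to the farther one closes a cycle of length at least $s+2$, and the other edge is a chord.
\end{proof}

We can now describe the subdivision that we shall look for.
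Put $D=2000$.

\begin{lem}\label{lem:two}
Let $\ell\ge1$ and $s\ge2\ell$ be integers.
Let $H$ be a $(4s,4)$-sparse bipartite graph with classes $X\neq\emptyset$ and $Y_1\cup Y_2$, where $Y_1,Y_2$ are disjoint and $|Y_1|,|Y_2|\le|X|$.
Suppose that every vertex of $X$ has at most $D$ neighbors in each $Y_i$, and that $e(H)\ge\frac74D|X|$.
Form a subdivision $H^*$ by replacing each edge meeting $Y_1$ with a path of length $\ell$, and each edge meeting $Y_2$ with a path of length $\ell+1$.
Then $H^*$ contains cycles of at least $s/2$ consecutive even lengths.
\end{lem}

\begin{proof}
Repeatedly delete a vertex of $X$ with fewer than $D/4$ neighbors in $Y_1$ or in $Y_2$, or a vertex of $Y_1\cup Y_2$ of degree less than $D/4$.
This removes fewer than $\frac54D|X|+\frac14D\cdot2|X|\le e(H)$ edges, so a nonempty graph remains.
Let $B$ be an end-block of one of its components.
Then $B$ is 2-connected, and at most one of its vertices has a remaining neighbor outside $B$.
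Remove that vertex, if it exists, and let $X',Y_1',Y_2'$ be the parts of $X,Y_1,Y_2$ in what is left of $B$.

Each vertex of $X'$ has at least $499$ neighbors in each $Y_i'$, and each vertex of $Y_i'$ has at least $499$ neighbors in $X'$.
Thus $|Y_i'|\le D|X'|/499\le5|X'|$.
Split $X'$ into sets $X_1,X_2$ of size at least $|X'|/3$.
The graph $H[X_i\cup Y_i']$ has at least $499|X_i|$ edges and at most $16|X_i|$ vertices.
So it has a component $F_i$ with $e(F_i)>26|F_i|$.
The graphs $F_1,F_2$ are disjoint subgraphs of $B$.

Let $Q$ be a shortest path in $B$ from $F_1$ to $F_2$, with ends $x_1$ and $x_2$.
Every edge of $F_i$ joins two consecutive levels of $F_i$ from $x_i$.
By averaging, some two consecutive levels span more than $13$ times as many edges as they have vertices.
By Lemma \ref{lem:chord}, they contain a chorded cycle of length at least $2s+2$.
Let $K_i\subseteq F_i$ and $z_i$ be given by Lemma \ref{lem:level}(b).
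Then $Q$ extends to a path from $z_1$ to $z_2$ with no interior vertex in $K_1\cup K_2$.

Since $B$ is 2-connected, it has two disjoint paths from $K_1$ to $K_2$ with no interior vertex in $K_1\cup K_2$.
By the augmenting form of Menger's theorem (see \cite[Section 3.3]{D}), they can be chosen so that their four ends include both ends of the path just found.
So their ends in $K_i$ are $z_i$ and some $w_i\ne z_i$.
Complete them to a cycle with a path from $w_i$ to $z_i$ in each $K_i$.
For some integer $b$, this gives cycles in $H^*$ of all the lengths
$$b+2\bigl(\ell j_1+(\ell+1)j_2\bigr),\qquad 0\le j_1,j_2<s.$$
These lengths are even, because the two edges of a cycle of $H$ at any vertex of $Y_1\cup Y_2$ are replaced by paths of equal length.
Every integer in $[\ell^2,\ell s)$ equals $\ell u+v=\ell(u-v)+(\ell+1)v$ for some $0\le v<\ell\le u<s$.
We therefore have at least $\ell(s-\ell)\ge s/2$ consecutive even lengths.
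\end{proof}

The paths of $H^*$ will be taken from trees of the following kind.
An {\it $(h,M)$-connector} is a rooted tree formed by two subtrees that share only the root, together with three sets $P_0,P_1,P_2$ of $M$ vertices each, called its {\it ports}.
The port $P_0$ lies at depth $h$ in the first subtree.
The ports $P_1$ and $P_2$ lie at depths $h$ and $h+1$ in the second.
Thus all paths from $P_0$ to $P_1$ have length $2h$, and all paths from $P_0$ to $P_2$ have length $2h+1$.
It is essential that $q$ and $\kappa$ in the next lemma do not depend on $h$.

\begin{lem}\label{lem:grow}
Let $0<\eta\le1/16$, $A\ge1$ and $\tau=\eta/(8A)$.
There are $q>0$ and $a,\kappa\ge1$, depending only on $\eta$ and $A$, such that the following holds for every $h\ge1$, for $M=\flo{a(1+\eta)^h}$, and for all $d$ sufficiently large in terms of $\eta,A,h$.
Let $p\le2/d$, and let $J$ be a graph of maximum degree at most $Ad$ with $2p\,e(J)\ge(1+4\eta)|J|>0$.
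Then there is a procedure that marks at most $\kappa M$ vertices, examines only edges of $J$ with a marked end, and with probability at least $q$ finds an $(h,M)$-connector in $J_p$.
All vertices of this connector are marked and have degree at least $\tau d/2$ in $J$.
\end{lem}

\begin{proof}
We first choose vertex weights.
Let $\phi:V(J)\to[0,1]$ maximize the upper semicontinuous function
$$2p\sum_{uv\in E(J)}\phi(u)\phi(v)-(1+3\eta)\sum_v\phi(v)^2-\frac\eta2\,|\{v:\phi(v)>0\}|.$$
This function is positive at $\phi\equiv1$, so the support $U$ of the maximizer is nonempty.
For $v\in U$ put $\sigma(v)=p\sum_{u\in N(v)}\phi(u)\le2A$.
Decreasing $\phi(v)$ slightly cannot increase the function, so
\begin{equation}\label{eq:weight}
\sigma(v)\ge(1+3\eta)\phi(v).
\end{equation}
Neither can setting $\phi(v)$ to zero, so $2\sigma(v)\phi(v)\ge\eta/2$ and hence $\phi(v)\ge\tau$.
In particular, every vertex of $U$ has at least $\tau/p\ge\tau d/2$ neighbors in $U$.
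The {\it weight} of a set is the sum of $\phi$ over it.

Put $a_j=a(1+\eta)^j$, where $a$ is so large that $\sum_{j\ge1}e^{-\eta^2a_j/4}\le1/4$.
Mark any vertex of $U$ as the root and examine its edges to $U$.
With probability at least $2q$, for some $q=q(\eta,A)>0$, it has at least $2\lceil a_1/\tau\rceil$ neighbors in $J_p[U]$.
In that case mark two disjoint sets of $\lceil a_1/\tau\rceil$ such neighbors.
They are the first layers of the two subtrees, and each has weight at least $a_1$.

We grow the two subtrees in turn to depth $h+1$.
Given a $j$th layer $\Lambda$ of weight at least $a_j$, examine the edges from $\Lambda$ to the unmarked vertices of $U$.
None of these edges has been examined before.
If the vertices reached have weight less than $a_{j+1}$, the procedure fails.
Otherwise, mark a minimal subset of them of weight at least $a_{j+1}$ as the next layer, and give each of its vertices a parent in $\Lambda$.
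A $j$th layer has between $a_j$ and $2a_j/\tau$ vertices.
Hence the layers of depth $h$ and $h+1$ contain ports, and at most $\kappa M$ vertices are marked for a suitable $\kappa=\kappa(\eta,A)$.

The weight reached from $\Lambda$ is a sum of independent random variables with values in $[0,1]$.
An unmarked vertex of $U$ with $k\le\kappa M$ neighbors in $\Lambda$ is reached with probability $(1-o(1))pk$ as $d\to\infty$.
By \eqref{eq:weight}, the expected weight is at least
$$(1-o(1))\bigl((1+3\eta)a_j-p(\kappa M)^2\bigr)\ge(1+2\eta)a_j.$$
By Chernoff's inequality, this step fails with probability at most $e^{-\eta^2a_j/4}$.
Once the first layers have been found, both subtrees are thus completed with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps\le1$.
It suffices to treat the situation where
\begin{equation}\label{eq:bal}
\begin{gathered}
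G\text{ has average degree exactly }d,\qquad p=(1+\eps)/d,\\
\text{and no subgraph of }G\text{ has average degree greater than }d.
\end{gathered}
\end{equation}
Indeed, suppose that this situation is settled for $\eps/3$, with constant $c_0$.
Given a general $G$, put $d'=d(1+\eps/3)/(1+\eps)$, so that $d/2\le d'\le(1-\eps/3)d$.
While the average degree is at least $d'$, remove the edges of a subgraph $G_j$ of largest average degree $d_j\ge d'$.
The graphs $G_j$ are edge-disjoint, and $\sum_jd_j|G_j|\ge\eps dn/3$.
Since $p\ge(1+\eps/3)/d'$, the graph $(G_j)_p$ can be coupled to contain $\flo{d_j/d'}\ge d_j/(2d)$ independent random subgraphs of $G_j$ with edge probability $(1+\eps/3)/d_j$.
Take $c=c_0\eps/6$.
Each $G_j$ is $(t,c_0d_j)$-sparse, so the probability that all these trials fail is at most
$\exp(-c_0\sum_jd_j|G_j|/(2d))\le e^{-cn}$.

Assume \eqref{eq:bal} from now on.
All constants below depend only on $\eps$.
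The constant $c<1$ is chosen last, and then $d$ is taken sufficiently large.
We have $n>d$ and $n>t$, and we may assume that $t\ge cd$.
We call an event {\it likely} if it fails with probability $e^{-\Omega(n)}$, where the implied constant does not depend on $c$.
Put
$$\eta=\eps/16,\qquad q_0=(1-e^{-\eta/40})^5,\qquad A=800/(q_0\eta).$$
Let $S$ be the set of vertices of degree greater than $Ad$, so that $|S|\le n/A$.
We consider two cases, according to the number of edges meeting $S$.

\bigskip

{\bf Case 1.} At least $\eta nd$ edges meet $S$.

\smallskip

Let $R$ be the set of vertices outside $S$ with at least $\eta d/4$ neighbors in $S$.
By \eqref{eq:bal}, at most $d|S|/2\le\eta nd/4$ edges lie inside $S$.
So at least $\eta nd/2$ edges join $S$ to $R$.
By \eqref{eq:bal} again, $|S|+|R|\ge\eta n$, and thus $|R|\ge\eta n/2$.

Each vertex of $R$ independently has at least five $G_p$-neighbors in $S$ with probability at least $q_0$.
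(Split its neighbors in $S$ into five groups of size at least $\eta d/40$.)
It is therefore likely that at least $m=\lceil q_0\eta n/4\rceil$ vertices of $R$ do so.
Condition on the set of these vertices, and let $R'$ consist of $m$ of them.
For $r\in R'$, let $N_r$ be a uniformly chosen set of five $G_p$-neighbors of $r$ in $S$.
By symmetry, the $N_r$ are independent, and $N_r$ is a uniform 5-subset of $N_G(r)\cap S$.
Let $F\subseteq G_p$ be the bipartite graph on $S\cup R'$ that joins each $r$ to $N_r$.
Put $N=2n/A$ and $s=\flo{t/A}$, so that $2|S|\le N\le m/100$ and $s\le N$.

\begin{claim}\label{cl:hubs}
It is likely that every subgraph $F'$ of $F$ in which at least $m/2$ vertices of $R'$ have degree at least three contains a chorded cycle of length greater than $s$.
\end{claim}

Suppose that $F'$ is a counterexample, which we may take to be spanning.
Take a depth first search forest of $F'$, rooting each nontrivial component in $S$, and delete the vertices of $R'$ that have no child.
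This leaves a rooted forest $T$ on $S\cup R_0$, where $R_0\subseteq R'$ and $|R_0|\le|S|$.
Call two distinct vertices {\it close} if they are the ends of a vertical path of $T$ of length at most $s$.
If $r\in R'\setminus R_0$ has degree at least three in $F'$, then all its neighbors in $F'$ were its ancestors, and the edge to the highest one closes a chorded cycle.
This cycle has length at most $s$.
Consequently,
\begin{equation}\label{eq:close}
N_r\text{ contains a close pair for at least }m/2-N\text{ vertices }r\in R'\setminus R_0.
\end{equation}

We show that no forest is likely to satisfy \eqref{eq:close}.
Order each $N_r$ by a fixed ordering of $S$.
A {\it pattern} consists of a set $R_0\subseteq R'$ of size at most $|S|$ and, for each $r\in R_0$, a labeling of the five positions of $N_r$ as parent, child or unused.
There are at most $2^m3^{5|S|}\le4^m$ patterns.
Fix one, and condition on the sets $N_r$ with $r\in R_0$.
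If these data define a rooted forest $T$, then $T$ is now fixed, while the other sets $N_r$ remain independent and uniform.

Apply Lemma \ref{lem:cover} to $T$.
Call $r\in R'\setminus R_0$ {\it bad} if it has at least $2cd$ neighbors of $G$ in one of the resulting sets.
Each set accounts for fewer than $2s$ bad vertices.
Otherwise that set and $2s$ of its bad vertices would span at least $4scd$ edges on at most $4s\le t$ vertices, contrary to sparseness.
Hence there are at most $6N$ bad vertices.

Suppose that $r\in R'\setminus R_0$ is not bad and has $k\ge\eta d/4$ neighbors of $G$ in $S$.
Counting pairs by their lower vertex, we see that these neighbors form at most $2cdk$ close pairs.
So $N_r$ contains a close pair with probability at most $10\cdot2cdk/\binom k2\le200c/\eta$.
For \eqref{eq:close} to hold, this must happen for at least $m/2-7N\ge m/4$ such vertices.
Summing over the patterns, the probability of \eqref{eq:close} is at most $4^m2^m(200c/\eta)^{m/4}$, which is at most $2^{-m}$ for small $c$.
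This proves Claim \ref{cl:hubs}.

\smallskip

In each component of $F$, take the levels from a vertex of $S$.
Every $r\in R'$ has three neighbors in the preceding level or three in the following level.
The same alternative holds for at least half of $R'$.
Let $F'$ consist of the edges that leave $R'$ in that direction.
Each component of $F'$ lies in two consecutive levels of a component of $F$.
By Claim \ref{cl:hubs} and Lemma \ref{lem:level}(a), it is likely that $F$ has cycles of $\flo{(s-1)/2}\ge ct$ consecutive even lengths.
This settles Case 1.

\bigskip

{\bf Case 2.} Fewer than $\eta nd$ edges meet $S$.

\smallskip

Delete these edges to obtain a graph $G'$ on the same $n$ vertices, with maximum degree at most $Ad$.
Let $\tau,q,a,\kappa$ be as in Lemma \ref{lem:grow}, and put
$$\delta=\frac{\eta\tau}{16},\qquad\gamma=\frac{q\eta}{2A\kappa},\qquad\beta=\frac{\gamma\delta}{200A},\qquad q_1=\bigl(1-e^{-\beta/(2D^2)}\bigr)^{D^2}.$$
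Now fix $h$ so large that $M=\flo{a(1+\eta)^h}\ge32/(q_1\beta)$, and put $\ell=2h+2$.

We first reserve a set $R$ for the vertices of $H$.
Put each vertex in $R$ independently with probability $\eta/4$.
Call a vertex {\it exceptional} if in $G'$ it has degree at least $\tau d/2$ but fewer than $\delta d$ neighbors in $R$.
By Chernoff's inequality, the expected number of exceptional vertices is $o(n)$.
So we can fix $R$ such that at most $\eta nd$ edges of $G'$ meet $R$ or an exceptional vertex.

Run the procedure of Lemma \ref{lem:grow} a total of $\flo{\eta n/(A\kappa M)}$ times.
Each time, let $J$ be obtained from $G'$ by deleting the edges that meet $R$, an exceptional vertex or a previously marked vertex.
No edge of $J$ has yet been examined.
At most $\eta n/A$ vertices are ever marked, so $e(J)\ge(1/2-3\eta)nd$, and
$$2p\,e(J)\ge(1+\eps)(1-6\eta)n\ge(1+4\eta)n.$$
Thus each run succeeds with probability at least $q$, whatever happened before.
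It is therefore likely that we obtain $m\ge\gamma n/M$ disjoint $(h,M)$-connectors, and clearly $m\le n/M$.
They avoid $R$ and the exceptional vertices, so each of their vertices has at least $\delta d$ neighbors of $G'$ in $R$.
No edge meeting $R$ has been examined.

\begin{claim}\label{cl:ports}
Given the connectors, the following is likely.
For every family of at least $m/100$ ports from distinct connectors, more than $m$ vertices of $R$ have $G_p$-neighbors in at least $D^2$ ports of the family.
\end{claim}

Fix such a family, with union $W$.
At least $\gamma\delta nd/100$ edges of $G'$ join $W$ to $R$.
As degrees are at most $Ad$, at least $\beta n$ vertices of $R$ have at least $\beta d$ neighbors in $W$.
For such a vertex $r$, split the ports into $D^2$ groups, each containing at least $\beta d/(2D^2)$ neighbors of $r$.
This is possible because ports have bounded size.
With probability at least $q_1$, the vertex $r$ has a $G_p$-neighbor in every group, and these events are independent for different $r$.
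Hence at least $q_1\beta n/2>m$ vertices succeed, except with probability at most $e^{-q_1\beta n/8}$.
There are at most $4^m\le e^{q_1\beta n/16}$ families, and Claim \ref{cl:ports} follows.

\smallskip

Put $\theta=1/(3\ell)$.
Call a nonempty set $Z$ of at most $t$ vertices {\it dense} if $G'_p[Z]$ is connected and has at least $(1+\theta)|Z|$ edges.
In the next claim we do not condition on the connectors.

\begin{claim}\label{cl:dense}
It is likely that some set of at most $\gamma n/(200DM)$ vertices meets every dense set.
\end{claim}

A dense set of size $z$ spans, in $G'_p$, a tree and $j=\lceil\theta z\rceil+1$ further edges.
The graph $G'$ has at most $n(4Ad)^{z-1}$ subtrees on $z$ vertices.
For $z\le t$, the vertex set of each spans at most $z\min\{cd,z\}/2$ edges of $G'$.
Take $c$ so small that $8A(ec/\theta)^\theta\le1/4$.
Since $p\le2/d$, the expected number of dense sets of size $z$ is at most
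$$n(8A)^z\left(\frac{e\min\{c,z/d\}}{\theta}\right)^{j}\le n(8A)^z\left(\frac{ec}\theta\right)^{\theta z}\frac{ez}{\theta d}\le\frac{enz}{\theta d}\,4^{-z}.$$
Disjoint sets are dense independently.
So the sum of $2^{|\bigcup\mathcal Z|}$, taken over all families $\mathcal Z$ of pairwise disjoint dense sets, has expectation at most
$$\prod_Z\bigl(1+2^{|Z|}\Pr(Z\text{ is dense})\bigr)\le\exp\Bigl(\frac{en}{\theta d}\sum_{z\ge1}z2^{-z}\Bigr)=e^{O(n/d)}.$$
By Markov's inequality, it is likely that every such family covers at most $\gamma n/(200DM)$ vertices.
The union of a maximal family meets every dense set.
This proves Claim \ref{cl:dense}.

\smallskip

Suppose that the connectors exist and that the conclusions of Claims \ref{cl:ports} and \ref{cl:dense} hold.
We build $H$ greedily, using Claim \ref{cl:ports} at each step.
While at least $m/100$ connectors are unassigned, choose a new vertex of $R$ with $G_p$-neighbors in the ports $P_0$ of $2D$ of them, and assign these connectors to it.
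Let $X$ be the set of chosen vertices, so that $0.99m\le2D|X|\le m$.
At each $x\in X$, give $D$ of its connectors type 1 and the other $D$ type 2.

Next let $i\in\{1,2\}$.
While at least $m/100$ connectors of type $i$ are unused, choose a new vertex $y\in R$ with $G_p$-neighbors in the ports $P_i$ of $D^2$ of them.
Some $D$ of these connectors are assigned to distinct vertices of $X$.
Declare these $D$ connectors used, put $y$ in $Y_i$, and join $y$ in $H$ to the corresponding $D$ vertices of $X$.
Throughout we have $|Y_i|\le|X|$.
So at most $3m/(2D)<m$ vertices of $R$ are ever chosen, and a new one is always available.

Each edge $xy$ of $H$ corresponds to a path from $x$ to $y$ in $G'_p$ whose interior lies in its own connector.
The path has length $\ell$ if $y\in Y_1$, and $\ell+1$ if $y\in Y_2$.
Delete from $H$ every edge whose path meets the set in Claim \ref{cl:dense}.
A vertex lies on at most $2D$ of the paths, so at most $m/100$ edges are deleted.
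Now
$$e(H)\ge2D|X|-3m/100\ge\tfrac74D|X|.$$

Finally, let $s=\flo{t/(12\ell)}$.
If $H$ were not $(4s,4)$-sparse, it would have a connected subgraph with $k\le4s$ vertices and exactly $2k$ edges.
The corresponding subdivision in $G'_p$ has $z\le3\ell k\le t$ vertices and $z+k\ge(1+\theta)z$ edges.
Its vertex set is dense, which is impossible after the deletion.
Also $s\ge2\ell$, because $t\ge cd$ and $d$ is large.
By Lemma \ref{lem:two}, $G_p$ contains cycles of at least $s/2\ge ct$ consecutive even lengths.
This settles Case 2 and proves the theorem.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} also applies to forbidden subgraphs other than short cycles.
If every $m$-vertex subgraph of $G$ has $O(m^{1+\alpha})$ edges, then $G_p$ typically has cycles of $\Omega(d^{1/\alpha})$ consecutive even lengths at $p=(1+\eps)/d$.

Our constant $c$ is very small, and we do not recover the asymptotically optimal length in \cite{CMW,KLS}.
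It would be interesting to know whether $G_p$ has cycles of $(1/2-o(1))d$ consecutive even lengths when $pd\to\infty$.
Odd lengths require a further assumption on $G$.
We do not know whether $\Omega(d)$ consecutive odd lengths appear at $p=(1+\eps)/d$ when $G$ is $d$-regular and a fixed proportion of its edges must be deleted to make it bipartite.

Liu and Montgomery \cite{LM} proved that there is a constant $d_1$ such that every graph of average degree at least $d_1$ has a cycle whose length is a power of two.
Since we control the lengths of the paths in our subdivision exactly, this theorem is robust as well.

\begin{prop}
Fix $\eps>0$.
If $G$ has average degree at least $d$ and $p\ge(1+\eps)/d$, then $G_p$ contains a cycle whose length is a power of two with probability tending to $1$ as $d\to\infty$.
\end{prop}

\begin{proof}
By passing to a densest subgraph and decreasing $p$, we may assume \eqref{eq:bal} with $\eps\le1$.
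Repeat the constructions of $F$ and $H$ with an integer $D\ge\max\{2,2d_1\}$ in place of $2000$.
In Case 1, keep $D$ neighbors of each vertex of $R'$ instead of five, adjusting $q_0$ and hence $A$.
Then $F\subseteq G_p$ has $Dm$ edges and at most $2m$ vertices, and the theorem of Liu and Montgomery applies to $F$.

In Case 2, the integer $h$ only has to be large, so we may take $\ell=2h+2$ to be a power of two.
The graph $H[X\cup Y_1]$ has at least $\frac34D|X|$ edges and at most $2|X|$ vertices.
It therefore has a cycle of length $2^j$ for some $j$, and this gives a cycle of length $2^j\ell$ in $G_p$.
\end{proof}

\end{document}
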